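\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\begin{document}

\title{Optimal bounds on the Casimir-Polder interaction in the presence of parallel walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the retarded Casimir-Polder force on an isotropic, electrically polarizable atom between two passive walls never exceeds the force between a perfectly conducting wall and a perfectly permeable one. The walls may be lossy, anisotropic, chiral, nonreciprocal or periodically patterned; for patterned walls the force is averaged along the walls. The bound holds at every height in the gap, although it fails for individual field modes and at high temperature. We also give optimal bounds on the potential.
\end{abstract}

\noindent PACS: 12.20.-m; 34.35.+a

\newpage

The retarded attraction of an atom to a conducting wall was found by Casimir and Polder \cite{CP}, and the problem with two such walls was solved in \cite{Barton}. Santos, Passos Sobrinho and Tort \cite{SPT} obtained the potential in Boyer's cavity \cite{Boyer}, where one wall is perfectly conducting and the other perfectly permeable. Formulas are now available for other particular walls, such as magnetodielectrics \cite{Buhmann} and Chern-Simons layers \cite{MS}. Less is known about all walls at once. Passivity bounds the pressure between planar mirrors \cite{LJR,HJ}. For the force on an atom, the closest result we know is that of Venkataram, Molesky, Chao and Rodriguez \cite{VMCR}. They bound the force due to one arbitrarily shaped body made of a nonmagnetic, reciprocal material, and leave open whether their bounds are reached. Here we show that the formula of \cite{SPT}, derived for one ideal pair of walls, gives the exact maximum of the mean force over all passive pairs. For isotropic layered mirrors this follows mode by mode from the inequality $-1\le r\le1$ on the reflection coefficients used in \cite{HJ}. Once the walls mix polarizations or wave vectors, the mode by mode inequality is false. We recover the bound by combining different frequencies, using the fact that a signal takes a finite time to cross the gap.

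We begin with the interaction and the class of walls. Set $\hbar=c=1$, and let the gap $0<z<a$ be empty. For fields proportional to $e^{\zeta t}$ we write $\nabla\times\mathbf H=\zeta\mathbf E+\mathbf J$ and $\nabla\times\mathbf E=-\zeta\mathbf H-\mathbf K$. At zero temperature, to leading order in the polarizability, an isotropic ground state atom has the potential
\begin{equation}\label{V}
V_E(\mathbf r)=-2\int_0^\infty d\xi\,\alpha(i\xi)\,\mathrm{tr}\,\Gamma(\mathbf r,\xi).
\end{equation}
Here $\alpha$ is in Gaussian units, and $\Gamma\mathbf d$ is the scattered electric field at $\mathbf r$ due to the current $\mathbf J=\xi\mathbf d\,\delta_{\mathbf r}$ at $\zeta=\xi$. This formula also holds for nonreciprocal media \cite{FCB}. The magnetic potential $V_M$ is obtained by the duality $\mathbf E\to\mathbf H$, $\mathbf H\to-\mathbf E$, $\alpha\to\beta$, and $V=V_E+V_M$. As in \cite{SPT}, we work in the retarded regime, where the polarizabilities take their static values $\alpha\ge0$ and $\beta$.

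The walls occupy $z\le0$ and $z\ge a$. We call them \emph{passive} if the following hold for $\mathrm{Re}\,\zeta>0$. Sources in the gap, including current sheets on its faces, produce a unique field. This field is linear in the sources, analytic in $\zeta$, and real for real $\zeta$ and real sources. The flux of $\mathrm{Re}(\mathbf E\times\mathbf H^*)$ into each wall separately is nonnegative. These are the usual conditions of causality and passivity \cite{LJR}, and duality preserves them. For walls that are periodic with a common lattice, they apply to Bloch fields and to the flux per cell.

For two conducting walls, and for a conducting wall at $z=0$ facing a permeable one, the potentials are \cite{SPT}
\begin{align}
V_{cc}&=-(\alpha-\beta)\frac{\pi^3}{a^4}F\Big(\frac{\pi z}{a}\Big)+(\alpha+\beta)\frac{\pi^3}{360a^4},\label{Vcc}\\
V_{cp}&=-(\alpha-\beta)\frac{\pi^3}{a^4}G\Big(\frac{\pi z}{a}\Big)-\frac78(\alpha+\beta)\frac{\pi^3}{360a^4},\label{Vcp}
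\end{align}
where $F=-\frac1{16}\cot'''$ and $G=-\frac1{16}\csc'''$. We shall prove two statements. First, any passive walls satisfy, at every point of the gap,
\begin{equation}\label{R1}
\Big|V(\mathbf r)-(\alpha+\beta)\frac{\pi^3}{360a^4}\Big|\le(\alpha+|\beta|)\frac{\pi^3}{a^4}F\Big(\frac{\pi z}{a}\Big).
\end{equation}
The second is our main result. \emph{For any periodic passive walls, let $f(z)$ be the average of $\partial V/\partial z$ over a cell. Then, for all $0<z<a$,}
\begin{equation}\label{R2}
|f(z)|\le(\alpha+|\beta|)f_0(z),\qquad
f_0(z)=\frac{\pi^4}{16a^5}\,\frac{24-20\sin^2\frac{\pi z}{a}+\sin^4\frac{\pi z}{a}}{\sin^5\frac{\pi z}{a}} .
\end{equation}
For laterally uniform walls, $-f$ is the force itself. Since $dV_{cp}/dz=(\alpha-\beta)f_0$, Boyer's cavity attains (\ref{R2}) at all heights simultaneously when the atom is purely electric or diamagnetic, $\beta\le0$. For these atoms two conducting walls attain one side of (\ref{R1}), and two permeable walls attain the other. By duality, it suffices to prove both statements for $\beta=0$.

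We start with (\ref{R1}). For nonmagnetic reciprocal bodies it expresses the familiar monotonicity of the response in the permittivity \cite{VMCR,RKE}; the following argument needs only passivity. Take $\zeta=\xi$ and $\mathbf d$ real. Let $\mathbf E_0,\mathbf H_0$ be the field of the dipole between perfect conductors, and write the actual field as $\mathbf E_0+\mathbf e$, $\mathbf H_0+\mathbf h$. Maxwell's equations give
\[
\nabla\cdot(\mathbf e\times\mathbf H_0-\mathbf E_0\times\mathbf h)=-\mathbf J\cdot\mathbf e,\qquad
\nabla\cdot(\mathbf e\times\mathbf h)=-\xi(\mathbf e^2+\mathbf h^2).
\]
The tangential part of $\mathbf E_0$ vanishes on both faces. The flux into the walls is therefore
\[
0\le\oint\mathbf e\times(\mathbf H_0+\mathbf h)\cdot d\mathbf S=-\xi\,\mathbf d\cdot\mathbf e(\mathbf r)-\xi\int(\mathbf e^2+\mathbf h^2),
\]
so $\mathbf d\cdot\mathbf e(\mathbf r)\le0$. If the reference walls are permeable, the tangential part of $\mathbf H_0$ vanishes instead, and the same identities give $\mathbf d\cdot\mathbf e(\mathbf r)\ge0$. Thus $V_E$ lies between its values for two conducting and for two permeable walls. The latter value is (\ref{Vcc}) with $\alpha$ and $\beta$ interchanged. This proves (\ref{R1}).

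We turn to (\ref{R2}). Consider a Fourier component with lateral wave vector $\mathbf k$, and let $l$ and $s$ denote the directions $\hat{\mathbf k}$ and $\hat{\mathbf z}\times\hat{\mathbf k}$. Put $(U,I)=(E_l,H_s)$ for TM waves and $(U,I)=(E_s,-H_l)$ for TE waves. At $\zeta=\xi$ each pair obeys
\[
U'=-\kappa ZI-K,\qquad I'=-\kappa U/Z-J,\qquad \kappa=\sqrt{\xi^2+k^2},
\]
with $Z_{TM}=\kappa/\xi$ and $Z_{TE}=\xi/\kappa$. A tangential current gives the source $J$. A normal current gives $K=ikJ_z/\xi$ in the TM pair, and away from it $E_z=ikI/\xi$.

Let $-g(z,z_0)$ be the response of $U$ to $J=\delta(z-z_0)$, and $-\tilde g(z,z_0)$ that of $I$ to $K=\delta(z-z_0)$. Both are taken in the same component $\mathbf k$ and the same polarization as the source; all other components are present in the field, but do not enter the cell average of $\mathrm{tr}\,\Gamma$. That average is the integral over $d^2k/(2\pi)^2$ of the scattered part of
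\[
-\xi g_{TM}-\xi g_{TE}+k^2\tilde g_{TM}/\xi
\]
at $z=z_0$. Only waves that return with their direction reversed give terms depending on $z$, and these enter $g/Z$ and $Z\tilde g$ with opposite signs. Hence
\begin{equation}\label{f}
f(z)=2\alpha\int_0^\infty d\xi\int\frac{d^2k}{(2\pi)^2}\sum_{TM,TE}w\,\mathrm{Re}\,Y,\qquad
Y=\frac1{\kappa Z}\frac{d}{dz}g(z,z),
\end{equation}
where $w_{TM}=\xi^2+2k^2$ and $w_{TE}=\xi^2$. We may take the real part because $\mathbf k$ and $-\mathbf k$ give conjugate terms.

In Boyer's cavity $U(0)=I(a)=0$. With
\[
\phi(z)=\frac{\cosh\kappa(a-z)}{\cosh\kappa a},\qquad\psi(z)=\frac{\sinh\kappa z}{\cosh\kappa a},
\]
one has $g_0(z,z)=Z\phi\psi\cosh\kappa a$ and $Y_0=\cosh\kappa(a-2z)/\cosh\kappa a$. Then (\ref{f}) equals $(2\alpha/\pi)\int_0^\infty\kappa^4Y_0\,d\kappa=\alpha f_0(z)$, in agreement with (\ref{Vcp}). Since $f_0(a-z)=f_0(z)$, reflecting the gap reduces (\ref{R2}) to the one-sided bound $f\le\alpha f_0$. We shall prove that, for each $\mathbf k$ and each polarization,
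\begin{equation}\label{Delta}
\Delta=\int_0^\infty w\,\mathrm{Re}(Y_0-Y)\,d\xi\ge0 .
\end{equation}

We compare the actual walls with Boyer's in the manner of Krein's resolvent formula. Place an electric current sheet $J_1$ on the face $z=0$ and a magnetic one $K_2$ on the face $z=a$, both in the chosen component. Define a $2\times2$ matrix $M(\zeta)$ by
\[
-\begin{pmatrix}U(0)\\ I(a)\end{pmatrix}=M\begin{pmatrix}J_1\\K_2\end{pmatrix}.
\]
For a unit source at $z_0$, Boyer's solution has $I(0)=\phi(z_0)$ and $U(a)=-Z\psi(z_0)$. The actual field minus Boyer's is therefore the field of the sheets $J_1=\phi(z_0)$ and $K_2=Z\psi(z_0)$. Inside the gap its $U$ component is $U(0)\phi(z)-ZI(a)\psi(z)$. It follows that
\[
g(z,z)-g_0(z,z)=\phi^2M_{11}-Z^2\psi^2M_{22}+Z\phi\psi(M_{12}-M_{21}).
\]
From now on $a=1$. Differentiation gives the exact identity
\begin{equation}\label{id}
Y_0-Y=\sigma_1M_{11}/Z+\sigma_2ZM_{22}-\chi\,(M_{12}-M_{21}),
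\end{equation}
where
\[
\sigma_1=\frac{\sinh2\kappa(1-z)}{\cosh^2\kappa},\qquad
\sigma_2=\frac{\sinh2\kappa z}{\cosh^2\kappa},\qquad
\chi=\frac{\cosh\kappa(1-2z)}{\cosh^2\kappa}.
\]
The real parts of the first two terms are nonnegative by passivity. The last term describes transmission across the gap through other components of the field, and it has no definite sign.

To control this term, let $S(z)$ be the cell average of $\mathrm{Re}(\mathbf E\times\mathbf H^*)_z$ for the field of the two sheets, with $\zeta$ complex. If $P(z)$ is the cell average of $|\mathbf E|^2+|\mathbf H|^2$, then $S'=-P\,\mathrm{Re}\,\zeta$ and $2|S|\le P$. Thus $e^{2\eta z}S(z)$ is nonincreasing whenever $|\eta|\le\mathrm{Re}\,\zeta$. Passivity of each wall gives $S(0^+)\le-\mathrm{Re}[U(0)J_1^*]$ and $S(1^-)\ge\mathrm{Re}[I(1)K_2^*]$. Therefore
\begin{equation}\label{flux}
-\mathrm{Re}\big[U(0)J_1^*+e^{2\eta}I(1)K_2^*\big]\ge S(0^+)-e^{2\eta}S(1^-)\ge0 .
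\end{equation}
Take $\eta=0$ and $\eta=\mp\mathrm{Re}\,\zeta$, and rescale $K_2$. We find that $M$ and both matrices
\[
M^\pm=\begin{pmatrix}M_{11}&e^{\pm\zeta}M_{12}\\e^{\mp\zeta}M_{21}&M_{22}\end{pmatrix}
\]
are analytic, with positive semidefinite Hermitian part, in $\mathrm{Re}\,\zeta>0$. This is where the crossing time enters.

For $\zeta=\xi$ and $\eta=0$, the chosen component alone contributes
\[
\kappa\int_0^1\big(|U|^2/Z+Z|I|^2\big)dz=\tanh\kappa\,\big(|U(0)|^2/Z+Z|I(1)|^2\big)
\]
to the middle expression in (\ref{flux}). Consequently
\begin{equation}\label{norm}
|M_{11}|/Z,\quad Z|M_{22}|,\quad|M_{12}|,\quad|M_{21}|\ \le\ \coth\kappa .
\end{equation}
In particular, the integrals (\ref{f}) and (\ref{Delta}) converge absolutely.

The matrix Herglotz theorem \cite{GT} says that an analytic matrix with positive semidefinite Hermitian part satisfies
\[
\tfrac12\big(M+M^\dagger\big)(\xi)=\xi L+\int_{\mathbb R}\frac{\xi\,d\mu(\omega)}{\xi^2+\omega^2}.
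\]
Here $L\ge0$, and the positive matrix measure $\mu$ is the weak limit of $(M+M^\dagger)(\delta+i\omega)\,d\omega/2\pi$ as $\delta\to0^+$. Moreover, $\delta M(\delta+i\omega)$ is locally bounded and tends to zero except at the atoms of $\mu$. By (\ref{norm}) the diagonal of $L$ vanishes, so $L=0$; the same holds for $M^\pm$. Twice the off-diagonal entry of the Hermitian part of $M^\pm$ is
\[
e^{\pm i\omega}\big[(M_{12}+M_{21}^*)\cosh\delta\pm(M_{12}-M_{21}^*)\sinh\delta\big].
\]
The second term tends to zero by bounded convergence, so $d\mu^\pm_{12}=e^{\pm i\omega}d\mu_{12}$. Subtracting the representations of $M^+$ and $M^-$ yields
\begin{equation}\label{skew}
M_{12}(\xi)-M_{21}(\xi)^*=2i\,h(\xi)\int\frac{\sin\omega\;d\mu_{12}(\omega)}{\xi^2+\omega^2},\qquad h(\xi)=\frac{\xi}{\sinh\xi}.
\end{equation}
This is a band-limited interpolation formula of the kind used by Beurling and Selberg \cite{Vaaler}.

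Write $\langle g\rangle=\int_0^\infty g\,d\xi/(\xi^2+\omega^2)$. Equations (\ref{id}) and (\ref{skew}) give
\[
\Delta=\int\big[A_1\,d\mu_{11}+A_2\,d\mu_{22}+2C\sin\omega\;\mathrm{Im}\,d\mu_{12}\big],\qquad C=\langle w\chi h\rangle .
\]
For TM waves $A_1=\langle w\sigma_1\xi^2/\kappa\rangle$ and $A_2=\langle w\sigma_2\kappa\rangle$. For TE waves the factors $\xi^2/\kappa$ and $\kappa$ are interchanged. The walls now appear only through the positive matrix measure $\mu$. Hence (\ref{Delta}) follows from
\begin{equation}\label{key}
C^2\sin^2\omega\le A_1A_2\qquad(\omega>0,\ k>0,\ 0<z<1).
\end{equation}
This inequality also justifies exchanging the integrations in the last term of $\Delta$.

It remains to prove (\ref{key}), which concerns explicit functions only. We repeatedly use Chebyshev's inequality: the weighted mean of an increasing function of $\xi$ does not decrease when the weight is multiplied by another increasing function. Put $\gamma=2\min(z,1-z)$ and $u=1-\gamma$, so that $\chi=\cosh u\kappa/\cosh^2\kappa$, and define
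\[
\sigma_n=\frac{\sinh(2-\gamma)\kappa}{\cosh^2\kappa},\quad\sigma_f=\frac{\sinh\gamma\kappa}{\cosh^2\kappa},\quad
A=\langle w\sigma_f\xi^2/\kappa\rangle,\quad B=\langle w\sigma_n\kappa\rangle .
\]
Both $\sigma_n/\sigma_f$ and $\xi^2/\kappa^2$ are increasing, so $A_1A_2\ge AB$ in every case. The ratios $A/C$ and $B/C$ are the means, with weight $w\chi h/(\xi^2+\omega^2)$, of the increasing functions
\[
\xi\,\frac{\sinh\gamma\kappa}{\kappa}\,\frac{\sinh\xi}{\cosh u\kappa},\qquad
\frac{\kappa}{h}\,(\sinh\kappa+\cosh\kappa\tanh u\kappa).
\]
Passing from $w_{TM}$ to $w_{TE}$, or increasing $\omega$, multiplies the weight by an increasing function. Let $\epsilon=\omega/\sqrt{1+\omega^2/3}$. It majorizes $\sin\omega$ and equals $1$ at $\omega^2=3/2$. It is therefore enough to show
\begin{equation}\label{red}
\epsilon^2C^2\le AB\qquad\text{for}\quad w=\xi^2+2k^2,\quad0<\omega^2\le\tfrac32 .
\end{equation}

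We need four elementary estimates. First, for $\nu\ge0$ and $\lambda=\nu+1/6$ we have $he^{-\nu\xi^2}\le(1+\lambda\xi^2/2)^{-2}$. With $v=\omega\sqrt{\lambda/2}$ this gives
\begin{equation}\label{e1}
\omega\langle he^{-\nu\xi^2}\rangle\le\frac\pi2\,\frac{1+v/2}{(1+v)^2}\le\frac{\pi/2}{1+3v/2}.
\end{equation}
For $\nu=0$ the last denominator is at least $1+0.433\omega$.

Second, let $y=\omega\sqrt\nu$ and $q=\sqrt\pi\,y/2+\sqrt{1+\pi y^2/4}$. The bound $e^{y^2}\mathrm{erfc}\,y\le1/q$ \cite{AS} gives
\begin{equation}\label{e2}
\omega\langle e^{-\nu\xi^2}\rangle\le\frac{\pi}{2q},\qquad
N_\nu:=\langle\xi^2e^{-\nu\xi^2}\rangle\ge\frac1{q^2}\sqrt{\frac\pi{4\nu}} .
\end{equation}
Here $q\le1+\sqrt\pi\,y/2+\pi y^2/8$ and $q^2\le1+\sqrt\pi\,y+\pi y^2/2+\pi^{3/2}y^3/8$.

Third, with $x=\kappa^2$, the continued fraction for $\tanh$ gives
\begin{equation}\label{pade}
\frac3{3+x}\le\frac{\tanh\kappa}\kappa\le\frac{15+x}{15+6x}.
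\end{equation}
Let $W=w/\cosh^2\kappa$. Then $-d\ln W/d\xi^2=\tanh\kappa/\kappa-1/w$. This is at most $1/k$. It is also at most $2/5$, because $w\le2x$ and $14x^2-60x+75>0$. Thus
\begin{equation}\label{e3}
We^{\nu\xi^2}\ \text{is increasing for}\ \nu\ge\min(2/5,1/k).
\end{equation}

Fourth, $\cosh u\kappa/\cosh\kappa$ is nonincreasing, and $\cosh\kappa$ is convex in $\kappa^2$. Since $k\tanh k\ge1$ for $k\ge1.2$, we obtain
\begin{equation}\label{e4}
(\kappa^2+k^2)\chi(\kappa)\le2k^2\chi(k)\qquad(\kappa\ge k\ge1.2).
\end{equation}
We now prove (\ref{red}) in three cases.

\medskip
(a) \emph{$k\le1.2$ and $\gamma\ge1/2$.} Put $W_1=W\cosh(\kappa/2)$. Since $u\le1/2$, we have $C\le\langle W_1h\rangle$. Also $\sigma_n\sigma_f\cosh^4\kappa=\cosh^2\kappa-\cosh^2u\kappa$, so the Cauchy-Schwarz inequality gives
\[
\sqrt{AB}\ge\langle W_1\xi R\rangle,\qquad R^2=4\sinh^2t-\tanh^2t,\qquad t=\kappa/2 .
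\]
The series for $\sinh^2t$ and the bound $\tanh^2t\le3t^2/(3+2t^2)$ yield
\[
R^2-3t^2\Big(1+\frac{t^2}4\Big)^2\ge t^4\Big[\frac2{3+2t^2}-\frac16-\frac{7t^2}{720}+\frac{4t^4}{315}\Big]\ge0,
\]
as one sees by treating $t^2\le4.2$ and $t^2\ge4.2$ separately. Hence $R\ge\frac{\sqrt3}2\xi(1+\xi^2/16)$. Next, (\ref{pade}) gives
\[
-\frac{d\ln W_1}{d\xi^2}\le\frac{15+x}{15+6x}-\frac3{24+2x}-\frac1{x+1.44}\le0.24 .
\]
After clearing denominators, the last step reads $\frac{11}{150}x^3+1.5856x^2-3.8588x+2.568\ge0$. This holds because the quadratic part has negative discriminant. By Chebyshev's inequality it now suffices to show, for $\nu=0.24$, that
\[
\tfrac{\sqrt3}2\big\langle\xi^2(1+\xi^2/16)e^{-\nu\xi^2}\big\rangle\ge\epsilon\,\langle he^{-\nu\xi^2}\rangle .
\]
The left side equals $\frac{\sqrt3}2\big[(1-\omega^2/16)N_\nu+\sqrt{\pi/4\nu}/(32\nu)\big]$. By (\ref{e2}) it is at least
\[
(1.77+0.17\omega)/D,\qquad D=1+0.869\omega+0.377\omega^2+0.082\omega^3 .
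\]
By (\ref{e1}) the right side is at most $(\pi/2)/[(1+0.676\omega)(1+0.149\omega^2)]$. Finally,
\begin{multline*}
(1.77+0.17\omega)(1+0.676\omega)(1+0.149\omega^2)-\pi D/2\\
\ge0.199-0.214\omega^2+0.074\omega^3+0.017\omega^4 .
\end{multline*}
This polynomial decreases on our interval and exceeds $0.05$ at $\omega^2=3/2$.

\medskip
(b) \emph{$k\le1.2$ and $\gamma\le1/2$.} We have $A\ge\gamma\langle\xi^2W\rangle$. From $\cosh u\kappa\le\cosh uk\cosh\xi$ and $\xi\coth\xi\le1+\xi^2/3$ we get $C\le\cosh uk\,\langle W(1+\xi^2/3)\rangle$. Chebyshev's inequality, with (\ref{e3}) and (\ref{e2}) for $\nu=2/5$, gives $\omega\langle W\rangle/\langle\xi^2W\rangle\le q\sqrt{\pi\nu}$. Therefore
\[
\frac{\omega C}A\le\frac{\cosh1.2u}\gamma\,\big(1.121+0.962\omega+0.177\omega^2\big).
\]
Moreover $w\chi\le0.879\cosh1.2u$. For $\kappa\le1.2$ this follows from $2\kappa^2/\cosh^2\kappa<0.879$, and for $\kappa\ge1.2$ from (\ref{e4}) with $1.2$ in place of $k$. Bounding the second factor of $C$ by (\ref{e1}), we obtain
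\[
\frac{\epsilon^2C^2}A\le\frac{0.879\cosh^21.2u}\gamma\cdot\frac\pi2\,\frac{1.121+0.962\omega+0.177\omega^2}{(1+0.433\omega)(1+\omega^2/3)}
\le\frac{1.758\cosh^21.2u}\gamma .
\]
The last step uses that the fraction is below $1.273$. This follows from $0.152-0.411\omega+0.247\omega^2+0.183\omega^3>0$, which in turn follows from $\omega^3\ge1.2\omega^2-0.36\omega$.

In $B$, change the integration variable to $\kappa$, and use $w\ge\kappa^2$ and $\xi\le\kappa$. We have $\sigma_n\ge2e^{-\gamma\kappa}(1-2e^{-2\kappa}-e^{-3\kappa})$ and $\kappa^3/(\kappa^2+3/2)\ge\kappa-0.613$. Thus
\[
B\ge\int_{1.2}^\infty\frac{\sigma_n\kappa^3\,d\kappa}{\kappa^2+3/2}
\ge2\int_{1.2}^\infty(\kappa-0.74)e^{-\gamma\kappa}d\kappa
=\frac{e^{-1.2\gamma}}\gamma\Big(\frac2\gamma+0.92\Big).
\]
The function $1.758\,e^{1.2\gamma}\cosh^2[1.2(1-\gamma)]$ is convex, and its values at $\gamma=0$ and $\gamma=1/2$ show that it lies below $5.77-2.5\gamma$. This is less than $2/\gamma+0.92$ for $\gamma\le1/2$, which proves (\ref{red}) in this case.

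\medskip
(c) \emph{$k\ge1.2$.} Let $\nu=\min(2/5,1/k)$. By (\ref{e3}) and (\ref{e4}), $A\ge2k\sigma_f(k)N_\nu$ and $C\le2k^2\chi(k)\langle h\rangle$. Estimates (\ref{e1}) and (\ref{e2}) give
\[
\frac{\epsilon^2\langle h\rangle^2}{N_\nu}\le\frac{\pi^{3/2}\sqrt\nu}2\,\frac{1+1.121\omega+0.629\omega^2+0.177\omega^3}{(1+0.433\omega)^2(1+\omega^2/3)}\le3.07\sqrt\nu .
\]
Here the fraction is below $1.1$, because $0.1-0.169\omega-0.056\omega^2+0.141\omega^3+0.068\omega^4>0$. To see this, use $\omega^3\ge1.2\omega^2-0.36\omega$ and $\omega^4\ge0.72\omega^2-0.13$. Hence
\begin{equation}\label{c1}
\epsilon^2C^2/A\le6.14\,k^3\sqrt\nu\,\chi(k)^2/\sigma_f(k).
\end{equation}

The integral $B$ decreases with $\omega$, and $\sigma_ne^{\gamma\kappa}$ increases with $\kappa$. So
\[
\frac B{\sigma_n(k)}\ge\int_0^\infty\kappa e^{-\gamma(\kappa-k)}\Big[1+\frac{2k^2-3/2}{\xi^2+3/2}\Big]d\xi .
\]
For the first term use $\kappa\,d\xi=\kappa^2d\kappa/\xi$ and $\kappa^2/\xi\ge\max(2k,\kappa)$. This term is at least
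\[
\frac{2k}\gamma+\frac{e^{-\gamma k}}{\gamma^2}\ge\frac k\gamma+\frac1{\gamma^2}+\frac12,
\]
since $(e^{-t}-1+t)/t^2$ decreases and $e^{-k}-1+k>1/2$. For the second term use $\kappa e^{-\gamma(\kappa-k)}\ge ke^{-\gamma^2\xi^2/8}$, which follows on taking the logarithmic derivative in $\xi^2$. Together with $\langle e^{-b\xi^2}\rangle\ge\pi/(2\omega)-\sqrt{\pi b}$, this shows that the second term is at least $(Q-\frac12)(1-0.49\gamma)$, where
\[
Q=1.282\,k(2k^2-3/2)+1/2 .
\]
With $t=\gamma\sqrt Q$ and $\gamma\le1$ we conclude that
\begin{equation}\label{c2}
\frac{\gamma B}{\sigma_n(k)}\ge k+2\sqrt Q+(1-t)^2-0.49t^2\ge k-0.97+2\sqrt Q .
\end{equation}

The function $t\mapsto\cosh^2k/\cosh^2(k-t)-1$ vanishes at $0$ and is first convex, then concave, on $[0,k]$. It is therefore at least $t\min(2\tanh k,\sinh^2k/k)=2t\tanh k$. At $t=\gamma k$ this says that $\sigma_n(k)\sigma_f(k)/\chi(k)^2\ge2\gamma k\tanh k$. In view of (\ref{c1}) and (\ref{c2}), it remains to check that
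\[
\Psi(k):=\frac{\tanh k\,\big(k-0.97+2\sqrt Q\big)}{k^{3/2}}\ge\min\big(1.942\sqrt k,\ 3.07\big).
\]
For $k\ge2.9$ we have $2\sqrt Q\ge3.2k^{3/2}-2.4/\sqrt k$, so $\Psi\ge3.2\tanh k>3.07$. On $[1.2,2.9]$ each of $\tanh k$, $(k-0.97)/k^{3/2}$ and $Q/k^3$ increases, and so does $\Psi$. At $k=1.2$, $1.27$, $1.45$ and $1.85$, the function $\Psi$ exceeds $2.19$, $2.34$, $2.65$ and $3.07$, respectively. Each of the first three numbers exceeds $1.942\sqrt k$ at the next point of the list. This completes the proof of (\ref{key}), and hence of (\ref{R2}).

\medskip
The integration over frequency was essential. To see this, consider the lossless walls
\[
(U_{TM},U_{TE})=\tau(I_{TE},-I_{TM})\ \text{at}\ z=0,\qquad
(I_{TM},I_{TE})=-\tau(U_{TE},-U_{TM})\ \text{at}\ z=a,
\]
with $\tau=\tan(\theta/2)$. For constant $\theta$ these are perfect electromagnetic conductors \cite{RBB}, and they remain passive if $\theta$ depends on $k$. Their reflection matrices commute and have eigenvalues $-e^{\pm i\theta}$ and $e^{\pm i\theta}$. Summing the reflections gives, at the midplane and for either polarization,
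\[
\mathrm{Re}\,Y=\mathrm{Re}\,\frac1{\cosh(\kappa a-i\theta)}=\frac{\cosh\kappa a\,\cos\theta}{\sinh^2\kappa a+\cos^2\theta}.
\]
When $\sinh\kappa a<1$, the choice $\cos\theta=\sinh\kappa a$ gives $\frac12\coth\kappa a$, which exceeds $Y_0=1/\cosh\kappa a$. At high temperature only the Matsubara frequency $\xi=0$ survives. The walls with $\cos\theta=\min(1,\sinh ka)$ then exert a strictly larger force at the midplane than Boyer's do. Our theorem shows that, at zero temperature in the retarded regime, every such gain is offset at other frequencies.

We close with the scope of the result. If all transition frequencies of an electrically polarizable atom are at least $\Omega$, then $0\le\alpha(0)-\alpha(i\xi)\le\alpha(0)\xi^2/\Omega^2$. Let $d=\min(z,a-z)$. Equations (\ref{id}) and (\ref{norm}) bound $|Y|$ by a constant times $e^{-2\kappa d}\coth\kappa a$. Thus (\ref{R2}) holds for such an atom up to a relative error $O((\Omega d)^{-2})$, uniformly over all walls. For patterned walls (\ref{R2}) concerns the averaged force, and we make no claim about the force at a single lateral position. For paramagnetic atoms, $\beta>0$, both bounds remain valid, but we have not determined the best constants. For electric and diamagnetic atoms, no choice of passive materials or periodic pattern gives a larger mean retarded force than a conducting wall facing a permeable one.

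\end{document}
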